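\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\DeclareMathOperator{\CZ}{CZ}
\DeclareMathOperator{\ind}{ind}

\newtheorem{intthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Non-invariance over $\bZ$ without counting cylinders]
{Non-invariance of cylindrical contact homology over $\bZ$
without counting cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chanda's theorem that integral cylindrical contact
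homology, split by free homotopy classes, depends on the hypertight contact
form. We perturb the standard form on $\Sigma(2,4,5)$ in two ways, so that the
complexes in the regular fiber class have two and four generators. Covering
multiplicities alone distinguish their homologies modulo $5$, for every generic
almost complex structure. The first homology is free, and invariance over $\bQ$
shows that the second contains $\bZ/5$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Eliashberg, Givental and Hofer \cite{EGH} associate a chain complex to a
nondegenerate contact form that is \emph{hypertight}, meaning that none of its
Reeb orbits is contractible. The generators are the good Reeb orbits, and the
differential is a weighted count of holomorphic cylinders. In dimension three
the construction, and the invariance of its rational homology, were established
by Bao--Honda \cite{BH} and Hutchings--Nelson \cite{HN1,HN2}.

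\subsection{Context}

The differential has integer entries, but Hutchings and Nelson did not expect
the integral homology to be an invariant \cite[\S1.4]{HN1}. Chanda \cite{Cha}
confirmed this on the Brieskorn manifold $\Sigma(2,4,5)$, guided by the
analogous failure for orbifold Morse homology \cite{CH}. He perturbs the
standard contact form by a Morse function $H$ with eight critical points on the
base orbifold, and also by $1-H$. He computes both differentials from the
correspondence between rigid cylinders and gradient lines \cite{Ne,HM}, which
holds for a special almost complex structure and below an action bound. He then
perturbs all the data again, so that the forms become nondegenerate and these
cylinders survive.

\subsection{Main Results}

We prove the same results without finding any cylinder. Let $\lambda$ be the
standard Morse--Bott contact form on $\Sigma(2,4,5)$. Let $h$ be the free
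homotopy class of a regular fiber, and $\tau$ its action. We write $CH^h$ for
cylindrical contact homology in the class $h$, and $CH^{<T}$ for the homology
below action $T$, both over $\bZ$.

\begin{intthm}\label{int:main}
Every $C^\infty$-neighborhood of $\lambda$ contains nondegenerate hypertight
contact forms $\alpha_0,\alpha_1$ for $\ker\lambda$ with the following
properties, for all generic almost complex structures.
\begin{enumerate}[(a)]
\item The graded groups $CH^h_*(\alpha_0)$ and $CH^h_*(\alpha_1)$ are not
isomorphic, even after a shift. Hence no quasi-isomorphism between the two
integral complexes preserves free homotopy classes.
\item $CH^h_*(\alpha_0)$ is torsion-free, while $CH^h_*(\alpha_1)$ contains
$\bZ/5$.
\end{enumerate}
\end{intthm}

The filtered statement of \cite{Cha} comes from the same forms.

\begin{intthm}\label{int:filtered}
For every $T>\tau$, the forms in Theorem~\ref{int:main} can be chosen so that
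they are joined by a path of hypertight contact forms, $CH^{<T}_*(\alpha_0)$ is
torsion-free, and $CH^{<T}_*(\alpha_1)$ contains $\bZ/5$.
\end{intthm}

The proof rests on one observation: a cylinder from a five-fold orbit to a
simple orbit has weight $\pm5$. Modulo $5$ it is therefore irrelevant how many
such cylinders there are. We choose the forms so that no other cylinder matters.
Theorem~\ref{int:main}(a) then needs nothing about holomorphic curves beyond the
fact that the complex is defined. The torsion statements use one further
standard fact, invariance over $\bQ$, to see that a certain integer is nonzero.
We need no special almost complex structure, no comparison with gradient lines,
no sign computation and no persistence of cylinders.

\subsection{Attribution}

The theorems are Chanda's, as are the choice of $\Sigma(2,4,5)$ and the idea of
producing torsion from maxima at cone points. Lemma~\ref{lem:orbits} is the
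standard Morse--Bott perturbation of \cite{Bo,Ne,HM}, which we prove for
completeness. The estimate on $dt$ in its first step is used in \cite{Cha} to
prove hypertightness. Placing a saddle at a cone point of order two, so that its
even covers are bad and the differential vanishes by parity, is a device from
Digiosia's work on links of simple singularities \cite{Di}. What is added here
is the pair of functions in Lemma~\ref{lem:functions} and the use of
divisibility in place of a computation of the differential.

\section{Background on cylindrical contact homology}

Let $\alpha$ be a nondegenerate hypertight contact form on a closed
three-manifold $Y$. Assume that $\xi=\ker\alpha$ is trivialized, so that each
Reeb orbit $\gamma$ has a Conley--Zehnder index $\CZ(\gamma)\in\bZ$. This index
is even if $\gamma$ is positive hyperbolic, and odd if $\gamma$ is elliptic or
negative hyperbolic. Even covers of negative hyperbolic orbits are \emph{bad},
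and all other orbits are \emph{good}.

Let $CC(\alpha)$ be the free abelian group on the good orbits, graded by $\CZ$
plus a fixed constant. Given an $\alpha$-compatible almost complex structure $J$
on $\bR\times Y$, set
\begin{equation}\label{eq:diff}
\langle\partial\gamma_+,\gamma_-\rangle=\sum_u\pm\frac{d(\gamma_+)}{d(u)}.
\end{equation}
The sum is over $J$-holomorphic cylinders of index one from $\gamma_+$ to
$\gamma_-$, modulo translation, and $d$ denotes covering multiplicity. This is
the differential $\delta\kappa$ of \cite{HN1}, which is the one used in
\cite{Cha}.

\begin{theorem}[{\cite[Theorem 1.3]{HN1}}]\label{thm:defined}
For generic $J$, the sums \eqref{eq:diff} are finite and $\partial^2=0$.
\end{theorem}

For generic $J$ the cylinders of index at most two are regular, which is the
condition called \emph{enough regularity} in \cite{Cha}. We always take $J$
generic and omit it from the notation. The differential lowers degree by one,
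decreases action and preserves free homotopy classes. So each class $c$ gives a
direct summand $CC^c(\alpha)$, and each $T$ gives a subcomplex
$CC^{<T}(\alpha)$.

The multiplicity $d(u)$ divides both $d(\gamma_+)$ and $d(\gamma_-)$. Thus
\eqref{eq:diff} is an integer, and
\begin{equation}\label{eq:div}
\text{if $\gamma_-$ is simple, then $d(\gamma_+)$ divides
$\langle\partial\gamma_+,\gamma_-\rangle$.}
\end{equation}

The next theorem is not used in the proof of Theorem~\ref{int:main}(a).

\begin{theorem}[{\cite[Corollary 1.10 and \S1.6]{HN2}}]\label{thm:rational}
For each free homotopy class $c$, the relatively $\bZ$-graded vector space
$CH^c_*(\alpha)\otimes\bQ$ is independent of the nondegenerate hypertight form
$\alpha$ for $\xi$ and of the generic $J$.
\end{theorem}

\section{The Brieskorn manifold and computations}

The proof has three parts.
\begin{itemize}
\item List the Reeb orbits in the class $h$ after perturbing by an arbitrary
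Morse function on the base.
\item Write down one function with three critical points and one with four.
\item Reduce the two complexes modulo $5$.
\end{itemize}

\subsection{Reeb orbits of perturbed forms}

We recall the classical description of
\[
Y=\Sigma(2,4,5)=\{z_1^2+z_2^4+z_3^5=0\}\cap S^5
\]
and its standard contact form; see \cite{Mi,HM}. The universal cover of $Y$ is
$\widetilde{SL}_2(\bR)=\bH\times\bR$, with coordinates $(x+iy,t)$, and
\[
\lambda=dt+\frac{dx}{y},\qquad
d\lambda=\omega:=\frac{dx\wedge dy}{y^2},\qquad R_\lambda=\partial_t .
\]
The deck group preserves $\lambda$ and acts on $\bH$ through a cocompact
Fuchsian group $\Gamma$. The kernel of this action is central and is generated
by the translation $t\mapsto t+\tau$, where $\tau\in2\pi\bZ$. This translation
represents $h$. Since it is central, a loop is in the class $h$ exactly when its
lifts run from a point $(z,t)$ to $(z,t+\tau)$.

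The base $B=\Gamma\backslash\bH$ is a sphere with two cone points $p_+,p_-$ of
order $5$ and one cone point $q$ of order $2$. (The circle action on $Y$ has
weights $(10,5,4)$, and these points are $z_3=0$ and $z_2=0$.) Write
$m_b\in\{1,2,5\}$ for the order of $b\in B$. The fiber over $b$ has period
$\tau/m_b$.

We trivialize $\xi=\ker\lambda$ by the invariant frame that projects to
$(ye^{it},iye^{it})$ in $T\bH$ \cite[\S3.1]{HM}, and give an orbit $\gamma$ the
degree $\CZ(\gamma)+1+\tau/\pi$. A function on $B$ is \emph{Morse} if its lift
to $\bH$ is smooth and Morse. Its critical points and their indices are read off
from the lift.

\begin{lemma}\label{lem:orbits}
Let $H$ be a Morse function on $B$ and let $T>\tau$. Every
$C^\infty$-neighborhood of $\lambda$ contains a nondegenerate hypertight form
$f\lambda$ having one simple Reeb orbit $\gamma_b$ for each critical point $b$
of $H$, such that:
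\begin{enumerate}[(i)]
\item every orbit of action at most $T$ is a cover of some $\gamma_b$;
\item the orbits in the class $h$ are exactly the $\hat b:=\gamma_b^{m_b}$, and
$\hat b$ has action less than $T$ and degree $\ind_bH$;
\item $\gamma_b$ is elliptic if $b$ is an extremum, and negative hyperbolic if
$b$ is a saddle with $m_b=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: all nearby forms.} The form $dt=\lambda-dx/y$ has constant norm
$\sqrt2$ in the deck-invariant metric $\lambda^2+(dx^2+dy^2)/y^2$. Hence every
form $\alpha$ on $Y$ that is sufficiently $C^1$-close to $\lambda$ satisfies
\[
dt(R_\alpha)>\tau/T\quad\text{on all of }\bH\times\bR .
\]
No lifted Reeb trajectory of such a form closes up, so $\alpha$ is hypertight.
Along an orbit in the class $h$ the coordinate $t$ increases by $\tau$, so the
orbit has action less than $T$.

\emph{Step 2: short orbits.} Define the vector field $X$ on $\bH$ by
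$\iota_X\omega=dH$, and let $\tilde X$ be its lift to $\xi$. For small
$\epsilon>0$, the form $\lambda_\epsilon=\lambda/(1-\epsilon H)$ has Reeb field
\[
(1-\epsilon H)\,\partial_t+\epsilon\tilde X .
\]
The fiber $\gamma_b$ over a critical point $b$ is thus a simple orbit. Its cover
$\gamma_b^k$ lifts to a vertical segment of height $k\tau/m_b$, so it is in the
class $h$ exactly when $k=m_b$.

Choose a torsion-free subgroup of $\Gamma$ of finite index $N$, and let $S\to B$
be the corresponding closed surface. A Reeb orbit of action at most $T$ projects
to a closed trajectory of $X$ in $B$. An iterate of this trajectory lifts to a
closed trajectory in $S$ of period at most $N\epsilon T$. The periods of the
nonconstant closed trajectories of a smooth vector field on a closed manifold
have a positive lower bound \cite{Yo}. For small $\epsilon$ the trajectory is
therefore constant, which gives (i) for $\lambda_\epsilon$.

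\emph{Step 3: linearization.} Let $z\in\bH$ lie over a critical point $b$, put
$A=DX(z)$, and let $\tau_b=\tau/(1-\epsilon H(b))$ be the action of $\hat b$.
Projection to $T_z\bH$ trivializes $\xi$ along $\hat b$. In this trivialization
the linearized flow is $e^{\epsilon rA}$, $0\le r\le\tau_b$. Since
$X=y^2(H_y,-H_x)$, this path is conjugate to a small positive rotation at a
maximum and to a small negative rotation at a minimum. At a saddle it is
hyperbolic with fixed eigenlines. Its Conley--Zehnder index is therefore
$\ind_bH-1$. The invariant frame makes $\tau/2\pi$ turns along $\hat b$, so
passing to it subtracts $\tau/\pi$. Hence $\hat b$ has degree $\ind_bH$.

The return map $P$ of $\gamma_b$ satisfies $P^{m_b}=e^{\epsilon\tau_bA}$. So for
small $\epsilon$ every cover of $\gamma_b$ of action at most $T$ is
nondegenerate, and at an extremum the eigenvalues of $P$ are not real. If
$m_b=2$, the deck transformation that closes up $\gamma_b$ acts on $T_z\bH$ by
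$-1$. Then $P=-e^{\epsilon\tau_bA/2}$, which at a saddle is negative hyperbolic.

\emph{Step 4: nondegeneracy.} Fix such an $\epsilon$. Nondegenerate forms for
$\xi$ are $C^\infty$-dense, so we may take a sequence of them converging to
$\lambda_\epsilon$. By the implicit function theorem each $\gamma_b$ continues
to a simple orbit of these forms, preserving homotopy classes, the degree of
$\hat b$ and property (iii). By Arzel\`a--Ascoli, any sequence of their orbits
of action at most $T$ subconverges to some $\gamma_b^k$ of action at most $T$.
This limit is nondegenerate, so the subsequence eventually consists of $k$-fold
covers of the continuation of $\gamma_b$. Thus (i) holds far enough along the
sequence, and (ii) follows from (i) and Step~1.
\end{proof}

\subsection{Computations for $\Sigma(2,4,5)$}

Identify the Riemann surface $B$ with $\bC\cup\{\infty\}$ by a coordinate $w$ in
which $p_\pm=\pm1$ and $q=\infty$. Let $s$ be the smooth point $w=0$. Our two
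functions depend on the ratio and on the product of the distances to $\pm1$.

\begin{lemma}\label{lem:functions}
There are Morse functions $H_0,H_1$ on $B$ with exactly the following critical
points.
\[
\begin{array}{c|cccc}
b & p_+ & p_- & q & s\\
m_b & 5 & 5 & 2 & 1\\ \hline
H_0 & \text{maximum} & \text{minimum} & \text{saddle} & \text{not critical}\\
H_1 & \text{maximum} & \text{maximum} & \text{minimum} & \text{saddle}
\end{array}
\]
\end{lemma}

\begin{proof}
Put $v=(w-1)/(w+1)$ and $g=1-w^2$. Choose a smooth function
$\phi\colon(0,\infty)\to(0,1)$ with $\phi'<0$, equal to $1-r^{2/5}$ for small
$r$ and to $r^{-1/2}$ for large $r$. Set
\[
H_0=\frac1{1+|v|^{2/5}},\qquad H_1=\phi(|g|),
\]
extended to $B$ by continuity. Away from the listed critical points, $v$ and $g$
respectively are holomorphic and nonzero with nonzero derivative, and $\bH\to B$
is unramified. So the functions are smooth and regular there.

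The map $\bH\to B$ has ramification index $m_b$ over $b$. In suitable local
holomorphic coordinates $\zeta$ on $\bH$ over $p_+,p_-,q$, we therefore have
\[
v=\zeta^5,\ \ \zeta^{-5},\ \ e^{\zeta^2},\qquad\text{so}\qquad
H_0=\frac1{1+|\zeta|^2},\ \ \frac{|\zeta|^2}{1+|\zeta|^2},\ \
\frac1{1+e^{\frac25\operatorname{Re}\zeta^2}} .
\]
Similarly, over $p_\pm,q,s$ we have
\[
g=\zeta^5,\ \ \zeta^{-4},\ \ e^{\zeta^2},\qquad\text{so}\qquad
H_1=1-|\zeta|^2,\ \ |\zeta|^2,\ \ \phi\bigl(e^{\operatorname{Re}\zeta^2}\bigr).
\]
These are nondegenerate critical points of the stated types.
\end{proof}

Fix $T>\tau$, and let $\alpha_0,\alpha_1$ be forms given by
Lemma~\ref{lem:orbits} for $H_0,H_1$. Choose any generic almost complex
structure for each.

\begin{proof}[Proof of Theorem~\ref{int:main}]
For $\alpha_0$ the orbit $\hat q=\gamma_q^2$ is bad, and $\hat p_\pm$ are good.
For $\alpha_1$ all four orbits in the class $h$ are good, because each is simple
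or covers an elliptic orbit. The two complexes lie in degrees $2,1,0$ and read
\[
\begin{array}{lccccc}
CC^h(\alpha_0):&\bZ\langle\hat p_+\rangle&\longrightarrow&0&
\longrightarrow&\bZ\langle\hat p_-\rangle,\\[4pt]
CC^h(\alpha_1):&\bZ\langle\hat p_+,\hat p_-\rangle&\longrightarrow&
\bZ\langle\hat s\rangle&\longrightarrow&\bZ\langle\hat q\rangle .
\end{array}
\]
In the second, $\hat p_\pm$ are five-fold covers and $\hat s$ is simple. By
\eqref{eq:div},
\[
\partial\hat p_\pm=5n_\pm\,\hat s\qquad\text{for some }n_\pm\in\bZ .
\]

(a) With coefficients in $\bF_5$, both $\hat p_+$ and $\hat p_-$ are cycles of
the second complex, so its homology has dimension two in degree $2$. The
homology of the first complex has dimension at most one in every degree. Both
complexes are free over $\bZ$, so by the universal coefficient theorem their
graded integral homologies are not isomorphic, even after a shift.

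(b) The group $CH^h_*(\alpha_0)$ is $\bZ$ in degrees $0$ and $2$ and vanishes
otherwise. By Theorem~\ref{thm:rational}, $CH^h_2(\alpha_1)$ has rank at most
one. Hence $n_+$ and $n_-$ are not both zero; let $n\ge1$ be their greatest
common divisor. Now $\partial^2=0$ forces $\partial\hat s=0$, and so
\[
CH^h_1(\alpha_1)=\bZ/5n\ \supset\ \bZ/5 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{int:filtered}]
Take $\alpha_0$ and $\alpha_1$ in a convex $C^1$-neighborhood of $\lambda$ to
which Step~1 of Lemma~\ref{lem:orbits} applies. The segment between them then
consists of hypertight contact forms.

Every generator of $CC^{<T}(\alpha_0)$ is a cover of an elliptic orbit
$\gamma_{p_\pm}$ or an odd cover of the negative hyperbolic orbit $\gamma_q$.
All of these have odd Conley--Zehnder index, so the differential vanishes and
$CH^{<T}_*(\alpha_0)$ is free. By Lemma~\ref{lem:orbits}(ii), $CC^h(\alpha_1)$
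is a direct summand of the complex $CC^{<T}(\alpha_1)$. Hence
$CH^{<T}_*(\alpha_1)$ contains $\bZ/5$.
\end{proof}

\begin{remark}[The other convention]
The proof does not determine $n$, and neither theorem requires its value. Nor is
it needed to treat the differential $\kappa\delta$, which has $d(\gamma_-)$ in
place of $d(\gamma_+)$ in \eqref{eq:diff}. For $\alpha_1$ this differential
sends $\hat p_\pm$ to $n_\pm\hat s$ and $\hat s$ to $0$. Its homology in degree
$1$ is $\bZ/n$ rather than $\bZ/5n$, so the two conventions give different
integral homologies, as remarked in \cite{Cha}.

The homology of $\kappa\delta$ is not invariant either. For the function $-H_1$
the complex in the class $h$ is
$\bZ\langle\hat q\rangle\to\bZ\langle\hat s\rangle\to
\bZ\langle\hat p_+,\hat p_-\rangle$, and the last map is divisible by $5$. Its
homology over $\bF_5$ thus has dimension two in degree $0$, unlike that of
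$\alpha_0$.
\end{remark}

\end{document}
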